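\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On the endpoint of the Onsager-type theorem\\ for the inviscid Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
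We study periodic weak solutions of the inviscid Boussinesq system with velocity in $C^\alpha$ and temperature in $C^\beta$. In every dimension, we prove that all $L^p$-norms of the temperature are conserved when $\alpha+2\beta\ge1$. Equality is allowed without any vanishing condition at small scales, and so is a logarithmic loss of regularity. In three dimensions we construct non-conservative solutions whenever $\alpha+2\beta<1$ and $\alpha<\frac13$. In particular, conservation holds for all solutions $(v,\theta)\in C_tC^\beta_x$ if and only if $\beta\ge\frac13$. This decides the case left open by Miao, Nie and Ye. We also show that $\alpha+2\beta=1$ is not the threshold beyond the Bolgiano--Obukhov exponent: for $\alpha>\frac35$, buoyancy forces conservation strictly below this line.
\end{abstract}

\section{Introduction}
A turbulent flow breaks temperature fluctuations into finer and finer structures, and is expected to destroy their variance however small the diffusivity is. In the atmosphere and the ocean the temperature also acts on the flow through gravity. The basic model of this coupling on $\T^d=\R^d/\mathbb Z^d$, $d\ge2$, is the inviscid Boussinesq system
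\begin{equation}\label{B}\tag{B}
\left\{\begin{aligned}
&\partial_tv+\div(v\otimes v)+\nabla p=\theta e_d,\\
&\partial_t\theta+\div(v\theta)=0,\\
&\div v=0,
\end{aligned}\right.\qquad\text{in }\T^d\times(0,T),
\end{equation}
for the velocity $v$, the pressure $p$ and the temperature $\theta$. Smooth solutions satisfy
\begin{equation}\label{Lp}
\|\theta(t)\|_{L^p(\T^d)}=\|\theta(0)\|_{L^p(\T^d)},\qquad 0\le t\le T,\quad 1\le p\le\infty .
\end{equation}

For $\theta=0$ we recover the Euler equations, for which Onsager predicted that $1/3$ is the H\"older threshold of energy conservation. Constantin, E and Titi \cite{CET} proved conservation above $1/3$. Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS} reached the space $B^{1/3}_{3,c(\mathbb N)}$, in which the critically normalized dyadic blocks are assumed to tend to zero. Below $1/3$, the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS} and the Mikado flows of \cite{DS} led to Isett's theorem \cite{Is} and its refinement \cite{BDSV}.

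For \eqref{B}, H\"older solutions with compact support were built by Tao and Zhang \cite{TZ}. Miao, Nie and Ye \cite[Theorem 1.3]{MNY} proved on $\T^3$ that \eqref{Lp} holds for $(v,\theta)\in C_tC^\beta_x$ if $\beta>1/3$ and can fail if $\beta<1/3$. Xu and Tan \cite{XT} prescribed the kinetic energy below $1/3$, and Koley \cite{Ko} treated $\T^2$. At the exponent $1/3$, the criterion \cite[Theorem 1.5]{MNY} requires a $c(\mathbb N)$ condition, and so it does not cover $C^{1/3}$.

For a passive scalar $\theta\in C^\beta$ and a velocity $v\in C^\alpha$, the Obukhov--Corrsin theory singles out the line $\alpha+2\beta=1$. There is no anomalous dissipation strictly above it \cite{Ey,DEIJ}. Strictly below it there are the examples of Colombo, Crippa and Sorella \cite{CCS}, with time-integrated bounds, and of Burczak, Sz\'ekelyhidi and Wu \cite{BSW}, with bounds uniform in time for $\alpha<1/3$. In these examples the velocity is not required to solve a momentum equation. We are led to ask:

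\medskip
(Q): \emph{Does \eqref{Lp} hold in $C^{1/3}$? More generally, is $\alpha+2\beta\ge1$ the exact condition for \eqref{Lp} when $v\in C^\alpha$ and $\theta\in C^\beta$ solve \eqref{B}?}
\medskip

The answer to the first question is yes. The answer to the second is yes for $\alpha<1/3$ and no for $\alpha>3/5$.

\begin{defn}
A \emph{weak solution} of \eqref{B} is a pair $(v,\theta)$, continuous on $\T^d\times[0,T]$, that solves \eqref{B} in the sense of distributions for some periodic distribution $p$. The scalar $\theta$ is \emph{renormalized} if $\partial_tf(\theta)+\div(vf(\theta))=0$ in distributions for every $f\in C(\R)$.
\end{defn}
If $\theta$ is renormalized, then $\int f(\theta)\dd x$ is constant in time for every $f$, and \eqref{Lp} follows. Our main result is the following.

\begin{thm}\label{main}
Let $\alpha,\beta\in(0,1)$. For weak solutions of \eqref{B} with $v\in L^\infty_tC^\alpha_x$ and $\theta\in L^\infty_tC^\beta_x$ we have:
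\begin{enumerate}
\item {\rm[Positive part]} If $d\ge2$ and $\alpha+2\beta\ge1$, then $\theta$ is renormalized and \eqref{Lp} holds.
\item {\rm[Negative part]} If $d=3$, $\alpha+2\beta<1$ and $\alpha<\frac13$, then every smooth initial datum with divergence-free velocity admits infinitely many solutions in $C_tC^\alpha_x\times C_tC^\beta_x$ that conserve no $L^p$-norm of $\theta$.
\end{enumerate}
Thus, for $d=3$ and $\alpha\le\beta$, all solutions satisfy \eqref{Lp} if and only if $\alpha+2\beta\ge1$.
\end{thm}

After lowering $\beta$, the positive part is the case $a_1=a_2=0$ of a theorem on the transport equation alone.

\begin{thm}\label{log}
Let $\alpha,\beta\in(0,1)$ with $\alpha+2\beta=1$, and let $a_1,a_2\ge0$ with $a_1+2a_2<\beta/d$. Let $v,\theta$ be continuous on $\T^d\times[0,T]$ with $\div v=0$ and $\partial_t\theta+\div(v\theta)=0$. Suppose that for all $t$ and all $x,y\in\R^d$ with $r=|x-y|>0$,
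\begin{equation}\label{mod}
|v(x,t)-v(y,t)|\le Cr^\alpha\log^{a_1}(e+\tfrac1r),\qquad
|\theta(x,t)-\theta(y,t)|\le Cr^\beta\log^{a_2}(e+\tfrac1r).
\end{equation}
Then $\theta$ is renormalized.
\end{thm}

For instance, on $\T^3$ both fields may have the modulus $r^{1/3}\log^a(e+1/r)$ with $a<1/27$. For more regular velocities the momentum equation gives a gain of a power.

\begin{thm}\label{buoy}
Let $d\ge2$, $\frac35<\alpha<1$ and
\[
\beta>\beta_*(\alpha):=\frac{(1-\alpha)(3-2\alpha)}{3+\alpha}.
\]
If $(v,\theta)\in L^\infty_tC^\alpha_x\times L^\infty_tC^\beta_x$ is a weak solution of \eqref{B}, then $\theta$ is renormalized.
\end{thm}

We have $\beta_*(\alpha)<\frac{1-\alpha}2$ exactly when $\alpha>\frac35$. The two curves meet at $(\frac35,\frac15)$, the exponents proposed by Bolgiano \cite{Bo} and Obukhov \cite{Ob} for stratified turbulence.

The negative part rests on the next proposition, which extends the spatial regularity in \cite[Proposition 1.8]{MNY} to unequal exponents.

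\begin{prop}\label{connect}
Let $0<\alpha'<\frac13$, $\beta'>0$ and $\alpha'+2\beta'<1$. Let $(v^{(j)},\theta^{(j)})$, $j=1,2$, be smooth solutions of \eqref{B} on $\T^3\times[0,T]$ whose initial data have the same spatial means. Then some weak solution in $C_tC^{\alpha'}_x\times C_tC^{\beta'}_x$ equals $(v^{(1)},\theta^{(1)})$ on $[0,T/4]$ and $(v^{(2)},\theta^{(2)})$ on $[3T/4,T]$.
\end{prop}

\noindent\textbf{Proposition \ref{connect} implies the negative part of Theorem \ref{main}.}
Let $(v^{(1)},\theta^{(1)})$ be the smooth solution with the given datum, on some interval $[0,T_1]\subset[0,T]$. Let $m\in\R^3$ and $c\in\R$ be the initial means of the velocity and the temperature. For each $A>0$,
\[
\theta^{(2)}=c+A\sin\big(2\pi(x_1-m_1t)\big),\qquad v^{(2)}=m+t\,\theta^{(2)}e_3
\]
is a global solution with the same initial means. Join the two solutions on $[0,T_1]$ and continue with the second one. For all large $A$ we have $\|\theta(T)\|_{L^1}>\|\theta(0)\|_{L^\infty}$, so no $L^p$-norm is conserved.\qed

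\medskip
\noindent\textbf{Some remarks.}
\begin{enumerate}
\item Theorem \ref{log} shows that the result of \cite{BSW} cannot extend to the critical line. Let $v$ be as in that theorem with $a_1=0$. Suppose that the solutions of $\partial_t\theta^\varkappa+v\cdot\nabla\theta^\varkappa=\varkappa\Delta\theta^\varkappa$ with a fixed datum stay bounded in $L^\infty_tC_x^{(1-\alpha)/2}$ along a sequence $\varkappa\to0$. By the equation and the Arzel\`a--Ascoli theorem they are precompact in $C(\T^d\times[0,T])$, and every limit conserves the $L^2$-norm. Hence $\varkappa\iint|\nabla\theta^\varkappa|^2\to0$.
\item Two questions are not settled here. One is the validity of \eqref{Lp} for the pairs with $\alpha\ge\frac13$ and $\alpha+2\beta<1$ that Theorem \ref{buoy} does not cover. The other is the kinetic energy balance in $C^{1/3}$, which contains the endpoint case of Onsager's conjecture for the Euler equations. We also do not claim that the logarithmic exponent or the curve $\beta_*$ is optimal.
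\end{enumerate}

We now describe the ideas. On the critical line, the estimate of \cite{CET} shows only that the defect $\cD$ in the balance of $\theta^2/2$, the scalar analogue of the distribution of Duchon and Robert \cite{DR}, is bounded. Formally, the defect of $e^{k\theta}$ is $k^2e^{k\theta}\cD$, which is quadratic in $k$. On the other hand, the logarithm of a local average of $e^{k\theta}$ grows only linearly in $k$. Therefore $\cD$ has a small average against the weight $e^{k\theta}$, that is, near the local maxima of $\theta$. This allows us to remove a definite fraction of the mass of any positive test function at small cost. Repeating the operation at smaller and smaller scales exhausts the test function. Test functions adapted to the solution, of a different kind, were recently used by Huysmans \cite{Hu} for Sobolev velocities.

Theorem \ref{buoy} uses the fact that horizontal temperature gradients create vorticity, so that regularity of $v$ gives extra horizontal regularity of $\theta$. The proof of Proposition \ref{connect} follows the scheme of \cite{Is,BDSV}, as adapted to \eqref{B} in \cite{MNY}. The changes are that we use two sequences of amplitudes, and that the temperature perturbation is, to leading order, a slowly varying linear function of the velocity perturbation.

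\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{s2} lists the known results that we use. Theorems \ref{log} and \ref{buoy} are proved in Sections \ref{s3} and \ref{s4}, and Proposition \ref{connect} in Section \ref{s5}. These three sections are independent.

\section{Preliminaries}\label{s2}
\noindent\textbf{Notation.} Functions on $\T^d$ are viewed as periodic functions on $\R^d$, and convolutions are taken over $\R^d$. We write $\|\cdot\|_0$ for the supremum norm, $\|\cdot\|_a$ and $[\cdot]_a$ for the spatial H\"older norm and seminorm, and $\iint$ for the integral over $\T^d\times[0,T]$. Fix an even mollifier $\psi\ge0$ supported in the unit ball, and put
\[
f_\ell=f*\psi_\ell,\qquad \cC_\ell(f,g)=(fg)_\ell-f_\ell g_\ell .
\]
For two vectors the product is the tensor product.

\begin{lem}[\cite{CET}, {\cite[Appendix A]{BDSV}}]\label{moll}
For $a,b\in(0,1]$ and $N\ge0$,
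\[
\|\nabla^{N+1}f_\ell\|_0\lesssim\ell^{a-1-N}[f]_a,\qquad
\|\nabla^N\cC_\ell(f,g)\|_0\lesssim\ell^{a+b-N}[f]_a[g]_b .
\]
\end{lem}

An \emph{operator of order zero} is a Fourier multiplier whose symbol is smooth and $0$-homogeneous away from the origin, such as $\mathbb Q=\nabla\Delta^{-1}\div$. By Schauder theory it is bounded on $C^\eps(\T^d)$ for $0<\eps<1$.

\begin{lem}[{\cite[Proposition D.1]{BDSV}}]\label{comm}
If $\mathbb S$ has order zero, $u$ is a smooth divergence-free field on $\T^3$ and $0<\eps<1$, then $\|[u\cdot\nabla,\mathbb S]f\|_\eps\lesssim\|\nabla u\|_\eps\|f\|_\eps$.
\end{lem}

Let $\cR$ be the inverse divergence of \cite{DLS}. It is a multiplier of order $-1$ that maps vector fields to symmetric matrices. On scalars we set $\cR=\nabla\Delta^{-1}$. In both cases $\div\cR f=f$ if $f$ has zero mean.

\begin{lem}[\cite{DS}, {\cite[Proposition C.2]{BDSV}}, {\cite[Lemma 2.6]{MNY}}]\label{phase}
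Let $a$ and $\Phi-x$ be smooth on $\T^3$, with $\|\nabla\Phi-\Id\|_0\le\frac12$. For $k\in\mathbb Z^3\setminus\{0\}$, $N\ge1$ and $0<\eps<1$,
\[
\|\cR(ae^{2\pi ik\cdot\Phi})\|_\eps\lesssim\frac{\|a\|_0}{|k|^{1-\eps}}+\frac{\|a\|_{N+\eps}+\|a\|_0\|\nabla\Phi\|_{N+\eps}}{|k|^{N-\eps}} .
\]
\end{lem}

\begin{lem}[Mikado flows, \cite{DS}, {\cite[Lemma 5.1]{BDSV}}]\label{mikado}
There is a smooth field $W(S,\xi)\in\R^3$, defined for symmetric matrices $S$ with $|S-\Id|\le\frac12$ and for $\xi\in\T^3$, such that
\[
\div_\xi W=0,\qquad\div_\xi(W\otimes W)=0,\qquad\langle W\rangle=0,\qquad\langle W\otimes W\rangle=S .
\]
Here $\langle\cdot\rangle$ is the mean in $\xi$.
\end{lem}

\section{The proof of Theorem \ref{log}}\label{s3}
Put $\kappa=a_1+2a_2<1$, fix $\gamma\in(\kappa d,\beta)$, and define
\[
\omega(r)=r^\beta\log^{a_2}(e+\tfrac1r),\quad \nu(r)=r^{\alpha-1}\log^{a_1}(e+\tfrac1r),\quad L(r)=\nu(r)\omega(r)^2=\log^\kappa(e+\tfrac1r).
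\]
The functions $\nu$ and $L$ are nonincreasing, and $\nu\ge1$ on $(0,1]$. In this section implicit constants depend only on $\gamma$ and the data of the theorem. Since $\log(e+\frac1{\sigma r})\le(1+\log\frac1\sigma)\log(e+\frac1r)$ for $\sigma\le1$, and $1-\alpha>\gamma$, we have
\begin{equation}\label{scal}
\omega(\sigma r)\lesssim\sigma^\gamma\omega(r),\qquad\nu(r)\le\sigma^\gamma\nu(\sigma r)\qquad(0<\sigma\le1).
\end{equation}
For $0<\ell\le1$ and $s=(1+|x-y|^2/\ell^2)^{1/2}$, the hypothesis \eqref{mod} gives, at each time,
\begin{equation}\label{incr}
|v(x)-v(y)|\lesssim\ell\nu(\ell)s,\qquad|\theta(x)-\theta(y)|\le C_0\,\omega(\ell)s .
\end{equation}
Every mollification of $\theta$ obeys the same increment bounds as $\theta$.

\subsection{The defect}
Let $D_t=\partial_t+v\cdot\nabla$, with the unmollified velocity. For continuous $u$ and $\varphi\in C^1(\T^d\times[0,T])$ set
\[
\cB(u,\varphi)=\iint uD_t\varphi-\Big[\int_{\T^d}u\varphi\dd x\Big]_{t=0}^{t=T},\qquad\cD(\varphi)=\tfrac12\cB(\theta^2,\varphi).
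\]
Our aim is to prove $\cD=0$. The equations for $\theta$ and $v$ give
\begin{equation}\label{B0}
\cB(\theta,\varphi)=0,\qquad\cB(u,\varphi)=-\iint\varphi D_tu\quad\text{if }u\in C^1 .
\end{equation}
Since $\frac{\mathrm d}{\mathrm dt}\int\varphi\dd x=\int D_t\varphi\dd x$, we also have
\begin{equation}\label{B1}
|\cB(u,\varphi)|\lesssim\|u\|_0\iint(\varphi+|D_t\varphi|)\qquad\text{if }\varphi\ge0 .
\end{equation}
The function $\theta_\rho$ is $C^1$ in space and time, and
\[
D_t\theta_\rho(x)=\int\nabla\psi_\rho(x-y)\cdot\big(v(x)-v(y)\big)\big(\theta(y)-\theta(x)\big)\dd y .
\]
Hence, with $\Pi_\rho:=(\theta_\rho-\theta)D_t\theta_\rho$,
\begin{equation}\label{rho}
|\theta-\theta_\rho|+\rho|\nabla\theta_\rho|\lesssim\omega(\rho),\qquad|D_t\theta_\rho|\lesssim\nu(\rho)\omega(\rho),\qquad|\Pi_\rho|\lesssim L(\rho).
\end{equation}

\begin{lem}\label{chain}
For smooth $f$ and $\varphi\in C^1$,
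\[
\cB\big(f(\theta_\rho)+f'(\theta_\rho)(\theta-\theta_\rho),\varphi\big)=\iint f''(\theta_\rho)\Pi_\rho\varphi .
\]
\end{lem}
\begin{proof}
Testing the equation for $\theta$ with $f'(\theta_\rho)\varphi$ gives $\cB(\theta f'(\theta_\rho),\varphi)=-\iint\theta\varphi f''(\theta_\rho)D_t\theta_\rho$. The second identity in \eqref{B0} gives $\cB(f(\theta_\rho)-\theta_\rho f'(\theta_\rho),\varphi)=\iint\theta_\rho\varphi f''(\theta_\rho)D_t\theta_\rho$. Add the two.
\end{proof}

The choice $f(z)=z^2/2$ yields
\begin{equation}\label{DPi}
\cD(\varphi)=\iint\Pi_\rho\varphi+\tfrac12\cB\big((\theta-\theta_\rho)^2,\varphi\big).
\end{equation}
For $0<\ell\le1$ define the class of test functions
\[
\cA_\ell=\big\{\varphi\in C^1(\T^d\times[0,T]):\ \varphi>0,\ \ |\nabla\varphi|\le\varphi/\ell,\ \ |D_t\varphi|\le\nu(\ell)\varphi\big\}.
\]
Every positive $C^1$ function lies in some $\cA_\ell$. From \eqref{B1}--\eqref{DPi} with $\rho=\ell$,
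\begin{equation}\label{crude}
|\cD(\varphi)|\lesssim L(\ell)\iint\varphi\qquad(\varphi\in\cA_\ell).
\end{equation}

\subsection{Removing a fraction of the test function}
The next proposition gains a factor $1/K$ over \eqref{crude} on a portion of $\varphi$.

\begin{prop}\label{key}
There are $c\in(0,1)$ and $K_0\ge3$ with the following property. Let $K\ge K_0$, $0<\ell\le1$ and $\varphi\in\cA_\ell$. Put $\rho=K^{-2/\gamma}\ell$ and $\eta=cK^{-d/\gamma}$. Then there is $\varphi'\in\cA_\rho$ such that
\[
\iint\varphi'=(1-\eta)\iint\varphi,\qquad|\cD(\varphi-\varphi')|\lesssim\eta\,\frac{L(\rho)}K\iint\varphi .
\]
\end{prop}

\begin{proof}
Let $k=K/\omega(\ell)$. By \eqref{scal},
\begin{equation}\label{small}
k\omega(\rho)\lesssim\frac1K,\qquad K\nu(\ell)\le\frac{\nu(\rho)}K,\qquad\frac K\ell\le\frac1{K\rho}.
\end{equation}
In particular $k|\theta-\theta_\rho|\le\frac12$ if $K_0$ is large. By Lemma \ref{chain}, the function $E=e^{k\theta_\rho}(1+k(\theta-\theta_\rho))$ satisfies
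\begin{equation}\label{E}
\partial_tE+\div(vE)=-k^2e^{k\theta_\rho}\Pi_\rho,\qquad\tfrac12e^{k\theta_\rho}\le E\le\tfrac32e^{k\theta_\rho}.
\end{equation}
With $s$ and $C_0$ as in \eqref{incr} and $C_1=C_0+4$, define at each time
\[
\Gamma(x-y)=\ell^{-d}e^{-C_1Ks},\qquad Z=\Gamma*E,\qquad P(x,y)=\frac{\Gamma(x-y)e^{k\theta_\rho(y)}}{Z(x)},
\]
\[
g(y)=\int_{\R^d}\varphi(x)P(x,y)\dd x,\qquad g^*(y)=\int_{\R^d}s\,\varphi(x)P(x,y)\dd x .
\]
Thus $g=e^{k\theta_\rho}\,\Gamma*(\varphi/Z)$, $0<g\le g^*$ and $|\nabla\Gamma|\lesssim K\Gamma/\ell$. We shall subtract a multiple of $g$ from $\varphi$.

\medskip
\noindent\textbf{Step 1: Size of $Z$ and $g$.}
Fix $x$ and let $\Psi(y)=k\theta_\rho(y)-C_1Ks$. By \eqref{incr},
\[
\Psi(y)\le k\theta_\rho(x)-4Ks,\qquad\max\Psi\ge\Psi(x)=k\theta_\rho(x)-C_1K .
\]
By \eqref{mod} and \eqref{scal}, the oscillation of $\Psi$ on any ball of radius $K^{-1/\gamma}\ell$ is bounded by a constant. Integrating over such a ball around a maximum point gives $Z(x)\gtrsim K^{-d/\gamma}e^{\max\Psi}$. The upper bound on $\Psi$ gives $Z(x)\lesssim e^{k\theta_\rho(x)}$. Therefore
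\begin{equation}\label{logZ}
\|\log Z-k\theta\|_0\lesssim K .
\end{equation}
Moreover $P(x,y)\lesssim K^{d/\gamma}\ell^{-d}e^{\Psi(y)-\max\Psi}$. For $s\ge C_1$ the exponent is at most $-3Ks\le-K-2s$. Hence
\[
P(x,y)\lesssim\ell^{-d}\big(K^{d/\gamma}\mathbf 1_{s\le C_1}+e^{-2s}\big).
\]
By \eqref{E} we have $\frac23\le\int P(x,y)\dd y\le2$. Using this on $\{s\le C_1\}$ and the exponential bound elsewhere, we get
\begin{equation}\label{moment}
\int_{\R^d}s\,P(x,y)\dd y\lesssim1 .
\end{equation}
Finally, $\varphi(x)\le e^s\varphi(y)$ because $\varphi\in\cA_\ell$. These bounds, Fubini's theorem and periodicity give a constant $C_2\ge1$ such that
\begin{equation}\label{g}
g^*\le C_2K^{d/\gamma}\varphi,\qquad\frac23\iint\varphi\le\iint g\le\iint g^*\lesssim\iint\varphi .
\end{equation}

\noindent\textbf{Step 2: Derivatives of $Z$ and $g$.}
Convolving \eqref{E} with $\Gamma$ shows that $Z\in C^1$ and
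\begin{equation}\label{DZ}
D_tZ=J-k^2\,\Gamma*(e^{k\theta_\rho}\Pi_\rho),\qquad J(x)=\int\nabla\Gamma(x-y)\cdot\big(v(x)-v(y)\big)E(y)\dd y .
\end{equation}
By \eqref{incr} and \eqref{moment},
\begin{equation}\label{J}
|J|\lesssim K\nu(\ell)Z .
\end{equation}
Since $k^2L(\rho)\lesssim K^{-2}\nu(\rho)$, it follows from \eqref{small} that $|D_t(\varphi/Z)|\lesssim K^{-1}\nu(\rho)\,\varphi/Z$. For $h\in C^1$ we have
\[
D_t(\Gamma*h)(y)=(\Gamma*D_th)(y)+\int\nabla\Gamma(y-x)\cdot\big(v(y)-v(x)\big)h(x)\dd x .
\]
We apply this with $h=\varphi/Z$, and use \eqref{rho} when a derivative falls on $e^{k\theta_\rho}$. With \eqref{incr} and \eqref{small}, this gives
\begin{equation}\label{Dg}
|\nabla g|\lesssim\frac{g^*}{K\rho},\qquad|D_tg|\lesssim\frac{\nu(\rho)}K\,g^* .
\end{equation}

\noindent\textbf{Step 3: The defect of $g$.}
Multiply \eqref{DZ} by $\varphi/Z$ and integrate. Since $\Gamma$ is even, \eqref{B0} gives
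\[
k^2\iint\Pi_\rho\,g=\iint\varphi\frac JZ-\iint\varphi D_t\log Z=\iint\varphi\frac JZ+\cB(\log Z-k\theta,\varphi).
\]
By \eqref{J}, \eqref{logZ} and \eqref{B1}, the right side is at most $CK\nu(\ell)\iint\varphi$ in absolute value. Also $K\nu(\ell)/k^2=L(\ell)/K\le L(\rho)/K$. Next, \eqref{B1}, \eqref{g}, \eqref{Dg} and $\nu(\rho)/K\ge1$ give
\[
\big|\cB\big((\theta-\theta_\rho)^2,g\big)\big|\lesssim\omega(\rho)^2\,\frac{\nu(\rho)}K\iint\varphi=\frac{L(\rho)}K\iint\varphi .
\]
We conclude from \eqref{DPi} that
\begin{equation}\label{defg}
|\cD(g)|\lesssim\frac{L(\rho)}K\iint\varphi .
\end{equation}

\noindent\textbf{Step 4: The new test function.}
Take $c=1/(3C_2)$ and set $\varphi'=\varphi-\sigma g$, where $\sigma=\eta\iint\varphi\big/\iint g$. Then $\varphi'$ has the required integral. By \eqref{g} we have $\sigma\le\frac32\eta$ and $\sigma g^*\le\varphi/2$, so $\varphi'\ge\varphi/2$. By \eqref{small} and \eqref{Dg},
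\[
|\nabla\varphi'|\lesssim\frac{\varphi'}{K\rho},\qquad|D_t\varphi'|\lesssim\frac{\nu(\rho)}K\,\varphi' .
\]
Thus $\varphi'\in\cA_\rho$ if $K_0$ is large. The bound on $\cD(\varphi-\varphi')=\sigma\cD(g)$ follows from \eqref{defg}.
\end{proof}

\subsection{End of the proof}
Let $\varphi_0\in\cA_{\ell_0}$ with $\iint\varphi_0=1$, and fix $K\ge K_0$. Repeated use of Proposition \ref{key} gives $\varphi_j\in\cA_{\ell_j}$ with $\ell_j=K^{-2j/\gamma}\ell_0$ and $\iint\varphi_j=(1-\eta)^j$. From now on constants may depend on $\ell_0$, but not on $K$. For $j\ge1$ we have $L(\ell_j)\lesssim(j\log K)^\kappa$, so \eqref{crude} shows that $\cD(\varphi_j)\to0$. Hence
\[
|\cD(\varphi_0)|\le\sum_{j\ge1}|\cD(\varphi_{j-1}-\varphi_j)|\lesssim\frac{(\log K)^\kappa}K\sum_{j\ge1}\eta(1-\eta)^{j-1}j^\kappa\le\frac{(\log K)^\kappa}{K\eta^\kappa}.
\]
The last step is Jensen's inequality for the geometric distribution, whose mean is $1/\eta$. The right side is a constant times $K^{\kappa d/\gamma-1}(\log K)^\kappa$, and $\kappa d<\gamma$. Letting $K\to\infty$ gives $\cD(\varphi_0)=0$. Every $C^1$ function is a difference of positive ones, so $\cD=0$. In other words, $\theta^2$ solves the transport equation.

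For the given $v$, consider all continuous solutions of the transport equation that satisfy the second bound in \eqref{mod} with some constant. They form a vector space containing the constants, and we have shown that it is closed under squaring. By polarization it is an algebra, so it contains every polynomial in $\theta$. By the Weierstrass theorem, $f(\theta)$ solves the transport equation for every continuous $f$.\qed

\section{The proof of Theorem \ref{buoy}}\label{s4}
Lowering $\beta$, we may assume that $\beta_*(\alpha)<\beta<\frac{1-\alpha}2$. Since $\alpha>\frac35$, we then have $\beta<2\alpha-1$. In this section we put
\[
\gamma=\alpha-\frac{1-\beta}2,\qquad\text{so that}\quad\beta<\gamma<2\alpha-1 .
\]
The index $j$ runs over the horizontal directions $1,\dots,d-1$, and $0<\ell\le1$.

\medskip
\noindent\textbf{Step 1: Horizontal regularity of the temperature.}
Let $\Omega^j=\partial_jv^d-\partial_dv^j$, where $v=(v^1,\dots,v^d)$. We mollify \eqref{B} and differentiate. The pressure drops out of the equation for $\Omega^j_\ell$, and Lemma \ref{moll} gives
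\[
\big|(\partial_t+v_\ell\cdot\nabla)\Omega^j_\ell-\partial_j\theta_\ell\big|\lesssim\ell^{2\alpha-2},\qquad
\big|(\partial_t+v_\ell\cdot\nabla)\partial_j\theta_\ell\big|\lesssim\ell^{\alpha+\beta-2},\qquad|\Omega^j_\ell|\lesssim\ell^{\alpha-1}.
\]
Given $(x,t)$, average the first expression along the trajectory of $v_\ell$ through $(x,t)$, over a subinterval of $[0,T]$ of length $\tau=T\ell^{(1-\beta)/2}$ that contains $t$. This yields
\begin{equation}\label{hor}
|\partial_j\theta_\ell(x,t)|\lesssim\tau^{-1}\ell^{\alpha-1}+\ell^{2\alpha-2}+\tau\ell^{\alpha+\beta-2}\lesssim\ell^{\gamma-1}.
\end{equation}
We deduce that, for $\zeta\in C^1_c(\R^d)$,
\begin{equation}\label{pair}
|\langle\partial_j\theta,\zeta\rangle|\lesssim\ell^{\gamma-1}\|\zeta\|_{L^1}+\ell^\gamma\|\nabla\zeta\|_{L^1}.
\end{equation}
Indeed, $\theta=\theta_\ell*\psi_\ell+\sum_r(\theta_{r/2}+\theta_r)*(\psi_{r/2}-\psi_r)$, where $r=\ell,\ell/2,\ell/4,\dots$ It remains to use \eqref{hor} and $\|(\psi_{r/2}-\psi_r)*\zeta\|_{L^1}\lesssim r\|\nabla\zeta\|_{L^1}$.

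\medskip
\noindent\textbf{Step 2: The horizontal flux.}
Let $f$ be smooth, $\varphi\in C_c^\infty(\T^d\times(0,T))$ and $G=\varphi f'(\theta_\ell)$. The mollified temperature equation gives
\begin{equation}\label{flux}
\iint f(\theta_\ell)(\partial_t\varphi+v_\ell\cdot\nabla\varphi)=-\iint\cC_\ell(v,\theta)\cdot\nabla G .
\end{equation}
By \eqref{hor}, and by \eqref{pair} applied to translates of $\partial_d\psi_\ell$,
\[
|\partial_dG|\lesssim\ell^{\beta-1},\qquad|\partial_jG|\lesssim\ell^{\gamma-1},\qquad|\partial_j\partial_dG|\lesssim\ell^{\gamma-2}.
\]
So the horizontal components contribute at most $C\ell^{\alpha+\beta+\gamma-1}$ to the right side of \eqref{flux}.

\medskip
\noindent\textbf{Step 3: The vertical flux.}
Let $\ell\le r\le1$. Incompressibility gives $\sum_j\partial_j\Omega^j=\Delta v^d$. Hence
\[
v^d=v^d_r+\sum_j\partial_j\Psi^j,\qquad\Psi^j=\Delta^{-1}\Omega^j-(\Delta^{-1}\Omega^j)_r .
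\]
Since $\nabla\Delta^{-1}\Omega^j$ is bounded in $C^\alpha$, we have $|\nabla\Psi^j|\lesssim r^\alpha$. Lemma \ref{moll} gives
\[
|\cC_\ell(v^d_r,\theta)|\lesssim r^{\alpha-1}\ell^{1+\beta},\qquad|\cC_\ell(\Psi^j,\theta)|\lesssim r^\alpha\ell^{1+\beta}.
\]
By the product rule,
\[
\cC_\ell(\partial_j\Psi^j,\theta)(x)=\partial_j\cC_\ell(\Psi^j,\theta)(x)-\langle\partial_j\theta,\zeta_x\rangle,\qquad\zeta_x(y)=\psi_\ell(x-y)\big(\Psi^j(y)-\Psi^j_\ell(x)\big),
\]
and $|\langle\partial_j\theta,\zeta_x\rangle|\lesssim r^\alpha\ell^\gamma$ by \eqref{pair}. We multiply by $\partial_dG$ and integrate the first term by parts. Together with Step 2, this gives
\[
\Big|\iint\cC_\ell(v,\theta)\cdot\nabla G\Big|\lesssim r^{\alpha-1}\ell^{2\beta}+r^\alpha\ell^{\beta+\gamma-1}.
\]
For $r=\ell^{1+\beta-\gamma}$, both terms equal $\ell$ raised to the power
\[
2\beta-(1-\alpha)(1+\beta-\gamma)=\tfrac12(3+\alpha)\big(\beta-\beta_*(\alpha)\big)>0 .
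\]
Letting $\ell\to0$ in \eqref{flux} proves the claim for smooth $f$. Continuous $f$ follow by uniform approximation.\qed

\section{Proof of Proposition \ref{connect}}\label{s5}
\subsection{Iteration proposition}
We work with smooth solutions on $\T^3\times[0,T]$ of
\begin{equation}\label{relax}
\partial_tv+\div(v\otimes v)+\nabla p=\theta e_3+\div R,\qquad\partial_t\theta+\div(v\theta)=\div F,\qquad\div v=0,
\end{equation}
where $R$ is a symmetric matrix and $F$ is a vector. For all of them, $\frac{\mathrm d}{\mathrm dt}\int\theta=0$ and $\frac{\mathrm d}{\mathrm dt}\int v=e_3\int\theta$. So two solutions with equal means at one time have equal means at all times.

Choose $\alpha\in(\alpha',\frac13)$ and $\beta>\max\{\beta',\frac13\}$ with $\alpha+2\beta<1$. Then choose $s$ and $b\in(1,2)$ such that
\[
\alpha+\beta<2s<2sb<1-\beta,\qquad b\alpha'<\alpha,\qquad b\beta'<\beta .
\]
In particular $\alpha<s<\beta<\frac12$. Put
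\begin{equation}\label{eps}
\eps=\tfrac18(b-1)\min\{2s-\alpha-\beta,\ 1-\beta-2sb\}.
\end{equation}
For a large number $\lambda_0$ define
\begin{gather*}
\lambda_q=\lambda_0^{b^q},\qquad U_q=\lambda_0\lambda_q^{-\alpha},\qquad\Theta_q=\lambda_0\lambda_q^{-\beta},\\
\delta_q=\Big(\frac{\lambda_q}{\lambda_{q+1}}\Big)^s,\qquad\ell_q=\frac{\delta_q}{\lambda_q},\qquad\tau_q=\frac{\ell_q^{2\eps}}{U_q\lambda_q}.
\end{gather*}
Let $I_0=[T/3,2T/3]$ and $I_{q+1}=I_q+[-\tau_q,\tau_q]$. For large $\lambda_0$ all these intervals lie in $(T/4,3T/4)$. A solution $(v_q,\theta_q,p_q,R_q,F_q)$ of \eqref{relax} is \emph{of level $q$} if $(v_q,\theta_q)$ equals $(v^{(1)},\theta^{(1)})$ to the left of $I_q$ and $(v^{(2)},\theta^{(2)})$ to the right of $I_q$, and
\begin{equation}\label{ind}
\|\nabla v_q\|_0\le U_q\lambda_q,\quad\|\nabla\theta_q\|_0\le\Theta_q\lambda_q,\quad\|R_q\|_0\le U_q^2\delta_q^2,\quad\|F_q\|_0\le U_q\Theta_q\delta_q^2 .
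\end{equation}

\begin{prop}\label{iter}
If $\lambda_0$ is large enough, then for every $q\ge0$ and every solution of level $q$ there is a solution of level $q+1$ with
\[
\|v_{q+1}-v_q\|_0\le U_q,\qquad\|\theta_{q+1}-\theta_q\|_0\le\Theta_q .
\]
\end{prop}

\noindent\textbf{Proposition \ref{iter} implies Proposition \ref{connect}.}
Let $(v,\theta,p)$ and $(\tilde v,\tilde\theta,\tilde p)$ solve \eqref{B}, with equal means of velocity and of temperature. For $\chi=\chi(t)$, their combination with weights $\chi$ and $1-\chi$ solves \eqref{relax} with
\begin{equation}\label{glue}
\begin{aligned}
R&=\chi'\cR(v-\tilde v)-\chi(1-\chi)(v-\tilde v)\otimes(v-\tilde v),\\
F&=\chi'\cR(\theta-\tilde\theta)-\chi(1-\chi)(v-\tilde v)(\theta-\tilde\theta).
\end{aligned}
\end{equation}
Apply this to the two given solutions, with $\chi$ passing from $1$ to $0$ inside $I_0$. The result does not depend on $\lambda_0$, while for $q=0$ the right sides in \eqref{ind} tend to infinity with $\lambda_0$. So it is of level $0$ for large $\lambda_0$, and Proposition \ref{iter} yields solutions of all levels. By interpolation,
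\[
\|v_{q+1}-v_q\|_{\alpha'}\lesssim\lambda_0\lambda_q^{b\alpha'-\alpha},\qquad\|\theta_{q+1}-\theta_q\|_{\beta'}\lesssim\lambda_0\lambda_q^{b\beta'-\beta}.
\]
These bounds are summable, and $R_q,F_q\to0$ uniformly. The limit is the required weak solution.\qed

\medskip
We now fix $q$ and drop it from the parameters. Parameters of level $q+1$ carry a prime. With $\Lambda=\lambda'/\lambda=\lambda^{b-1}$ and $\sigma=\Theta/U\le1$, we have
\[
U'=U\Lambda^{-\alpha},\quad\Theta'=\Theta\Lambda^{-\beta},\quad\delta=\Lambda^{-s},\quad\delta'=\Lambda^{-sb},\quad\ell\ge\lambda^{-2},\quad U\lambda\ge\Theta\lambda\ge\lambda^{1/2}.
\]
Implicit constants are independent of $q$ and $\lambda_0$. We write $f=\cO(M)$ if for each $N\ge0$ we have $\|\nabla^Nf\|_0\lesssim_NM\ell^{-N}$ once $\lambda_0$ is large, possibly depending on $N$. Only finitely many $N$ are used in the end. Such bounds multiply, and a smooth function of an $\cO(1)$ field is $\cO(1)$.

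At a fixed time we also use the norms $|f|_N=\sum_{n\le N}\ell^n\|\nabla^nf\|_\eps$. If $f=\cO(M)$, then $|f|_N\lesssim M\ell^{-\eps}$. For $\mathbb S$ of order zero and $\div u=0$, the Leibniz rule and Lemma \ref{comm} give
\begin{equation}\label{calc}
|fg|_N\lesssim|f|_N|g|_N,\qquad|\mathbb Sf|_N\lesssim|f|_N,\qquad|[u\cdot\nabla,\mathbb S]f|_N\lesssim|\nabla u|_N|f|_N .
\end{equation}
Differentiating in space and integrating along characteristics gives the transport estimate
\begin{equation}\label{trans}
|f(t)|_N\le|f(t_0)|_N+C_N\Big|\int_{t_0}^t\big(|(\partial_t+u\cdot\nabla)f|_N+|\nabla u|_N|f|_N\big)\dd t'\Big| .
\end{equation}

\subsection{Mollification and gluing procedure}
\noindent\textbf{Step 1: Mollification.}
The mollifications $(v_\ell,\theta_\ell,p_\ell)$ of $(v_q,\theta_q,p_q)$ solve \eqref{relax} with the stresses $\tilde R=(R_q)_\ell-\cC_\ell(v_q,v_q)$ and $\tilde F=(F_q)_\ell-\cC_\ell(v_q,\theta_q)$. Since $\ell\lambda=\delta$, we have $\|v_\ell-v_q\|_0\lesssim U\delta$ and $\|\theta_\ell-\theta_q\|_0\lesssim\Theta\delta$. By Lemma \ref{moll},
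\begin{equation}\label{mo}
(\nabla v_\ell,\ \sigma^{-1}\nabla\theta_\ell)=\cO(U\lambda),\qquad(\tilde R,\ \sigma^{-1}\tilde F)=\cO(U^2\delta^2).
\end{equation}

\noindent\textbf{Step 2: Exact solutions.}
Let $t_i=i\tau$, and consider the intervals $[t_i,t_{i+1}]$ that meet $I_q$. To each of their endpoints we attach a solution $(v_i,\theta_i,p_i)$ of \eqref{B} on $|t-t_i|\le\tau$. At the first and the last endpoint, which lie outside $I_q$, we take $(v^{(1)},\theta^{(1)})$ and $(v^{(2)},\theta^{(2)})$ respectively. At the other endpoints we take the smooth solution with datum $(v_\ell,\theta_\ell)(t_i)$. We claim that $H=(\nabla v_i,\sigma^{-1}\nabla\theta_i)$ satisfies
\begin{equation}\label{H}
|H|_N\lesssim U\lambda\ell^{-\eps}=\ell^\eps/\tau\qquad\text{for }|t-t_i|\le\tau .
\end{equation}
This is clear for the two fixed solutions. For the others, differentiate \eqref{B} and use $\nabla^2p_i=\nabla^2\Delta^{-1}(\partial_3\theta_i-\operatorname{tr}(\nabla v_i)^2)$ and $\sigma\le1$. We obtain
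\[
|(\partial_t+v_i\cdot\nabla)H|_N\lesssim|H|_N^2+|H|_N .
\]
The bound \eqref{H} holds at $t_i$ by \eqref{mo}. As $\ell^\eps$ and $\tau$ are small, \eqref{trans} and a continuity argument propagate it. By the classical local theory (see \cite[Proposition 4.3]{MNY}), the solution exists and stays smooth while its $C^{1+\eps}$ norm is bounded. It therefore exists on the whole interval.

\medskip
\noindent\textbf{Step 3: Stability.}
Let $D=\partial_t+v_\ell\cdot\nabla$. The differences $u=v_i-v_\ell$ and $\vartheta=\theta_i-\theta_\ell$ have zero mean and solve
\begin{equation}\label{diff}
Du=-u\cdot\nabla v_i-\nabla(p_i-p_\ell)+\vartheta e_3-\div\tilde R,\qquad D\vartheta=-u\cdot\nabla\theta_i-\div\tilde F,
\end{equation}
where $\nabla(p_i-p_\ell)=\mathbb Q(-u\cdot\nabla v_i-u\cdot\nabla v_\ell+\vartheta e_3-\div\tilde R)$. Let $X=\nabla\Delta^{-1}(u,\sigma^{-1}\vartheta)$, taken componentwise. Since $\div u=0$, for any $f$ we have, summing over $j$ and $k$,
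\[
u\cdot\nabla f=\partial_j\big[(\partial_j\Delta^{-1}u^k-\partial_k\Delta^{-1}u^j)\,\partial_kf\big].
\]
Also $\vartheta=\div\nabla\Delta^{-1}\vartheta$. Thus \eqref{diff} has the form $D(u,\sigma^{-1}\vartheta)=\div G$, where, by \eqref{calc}, \eqref{mo} and \eqref{H},
\[
|G|_N\lesssim\tau^{-1}|X|_N+U^2\delta^2\ell^{-\eps}.
\]
Apply $\nabla\Delta^{-1}$ to this equation. Since $v_\ell\cdot\nabla\div X=\div(v_\ell\cdot\nabla X-X\cdot\nabla v_\ell)$ and $\mathbb QX=X$, we find
\[
DX=[v_\ell\cdot\nabla,\mathbb Q]X+\mathbb Q(G+X\cdot\nabla v_\ell).
\]
Hence $|DX|_N$ obeys the same bound as $|G|_N$. At the inner endpoints $X(t_i)=0$. At the two outer ones $|X(t_i)|_N\lesssim\ell^2/\sigma$, because the given solutions are smooth and $\psi$ is even. Moreover $\ell^2/\sigma\le\tau U^2\delta^2\ell^{-\eps}$, since this is equivalent to $\ell^\eps\Theta\lambda\ge1$. Now \eqref{trans} and Gr\"onwall's inequality give
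\[
|X|_N+\tau|DX|_N\lesssim\tau U^2\delta^2\ell^{-\eps}=\ell^{1+\eps}U\delta .
\]
Put $Y=(u,\sigma^{-1}\vartheta)=\div X$. Commuting $D$ with $\div$, and with the operator $\cR\div$ of order zero, we conclude that
\begin{equation}\label{stab}
Y,\ \tau DY=\cO(U\delta),\qquad\cR Y,\ \tau D\cR Y=\cO(\tau U^2\delta^2\ell^{-\eps}).
\end{equation}

\noindent\textbf{Step 4: Gluing.}
On each interval $[t_i,t_{i+1}]$ as above, combine the solutions of index $i$ and $i+1$. Use a cutoff $\chi$ that passes from $1$ to $0$ within the middle third, with $|\partial_t^n\chi|\lesssim\tau^{-n}$. Outside these intervals keep the given solutions. We obtain a smooth solution $(\bar v,\bar\theta,\bar p,\bar R,\bar F)$ of \eqref{relax}, whose stresses are given by \eqref{glue} and are supported in the middle thirds. By \eqref{mo} and \eqref{stab},
\begin{equation}\label{bar}
\|\bar v-v_q\|_0\lesssim U\delta,\quad\|\bar\theta-\theta_q\|_0\lesssim\Theta\delta,\quad\nabla\bar v=\cO(U\lambda),\quad\nabla\bar\theta=\cO(\Theta\lambda).
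\end{equation}
Let $\bar D=\partial_t+\bar v\cdot\nabla=D+(\bar v-v_\ell)\cdot\nabla$. The last term costs a factor $U\delta/\ell\le\tau^{-1}$. So \eqref{glue} and \eqref{stab} show that $(\bar R,\sigma^{-1}\bar F)$ and $\tau\bar D(\bar R,\sigma^{-1}\bar F)$ are $\cO(U^2\delta^2\ell^{-\eps})$. By \eqref{eps} we have $\delta^2\ell^{-\eps}\le\lambda^{-\eps}\Lambda^{-\alpha-\beta}$. Since $\alpha<\beta$, it follows that
\begin{equation}\label{barR}
\bar R,\ \tau\bar D\bar R=\cO(\lambda^{-\eps}U'^2),\qquad\bar F,\ \tau\bar D\bar F=\cO(U'\Theta').
\end{equation}

\subsection{Construction and estimates for the perturbation}
We work on one interval $[t_i,t_{i+1}]$. Let $\eta\in C_c^\infty((t_i,t_{i+1}))$ equal $1$ on the middle third, with $0\le\eta\le1$ and $|\partial_t\eta|\lesssim\tau^{-1}$. Let $\Phi$ solve $\bar D\Phi=0$, $\Phi(x,t_i)=x$, and put $A=\nabla\Phi$. Then $\det A=1$ and $\bar DA=-A\nabla\bar v$. By \eqref{trans} and \eqref{bar}, $A-\Id=\cO(\ell^\eps)$ and $\tau\bar DA=\cO(1)$. Define
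\[
S=\Id-U'^{-2}\bar R,\qquad\zeta=-U'^{-2}S^{-1}\bar F .
\]
By \eqref{barR}, for large $\lambda_0$ both $S$ and $ASA^{\mathsf T}$ are within $\frac12$ of $\Id$. Moreover $S,\ \tau\bar DS=\cO(1)$ and $\zeta,\ \tau\bar D\zeta=\cO(\Theta'/U')$.

Let $\mu=\lceil\lambda'\lambda^{-\eps}\rceil$. By \eqref{eps}, $\mu\ell\ge\lambda^{-\eps}\Lambda^{1-s}\ge\lambda^\eps$. For a \emph{profile} $G(x,t,\xi)$, $\xi\in\T^3$, we write $G^\sharp(x,t)=G(x,t,\mu\Phi(x,t))$. Note that $\bar D(G^\sharp)=(\bar DG)^\sharp$. For profiles, $G=\cO(M)$ means that the bound holds for every $\xi$-derivative, uniformly in $\xi$.

Take $W$ from Lemma \ref{mikado} and let $V=\curl_\xi(-\Delta_\xi)^{-1}W$, so that $\curl_\xi V=W$. Define the profiles
\[
\mathsf w=\eta U'A^{-1}W(ASA^{\mathsf T},\xi),\qquad\mathsf a=\eta U'A^{\mathsf T}V(ASA^{\mathsf T},\xi),\qquad\mathsf h=\zeta\cdot\mathsf w,
\]
and the perturbations
\begin{align*}
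w&=\mu^{-1}\curl(\mathsf a^\sharp)=\mathsf w^\sharp+\mu^{-1}(\curl_x\mathsf a)^\sharp,\\
h&=\mu^{-1}\div(\mathsf a^\sharp\times\zeta)=\zeta\cdot w-\mu^{-1}\mathsf a^\sharp\cdot\curl\zeta .
\end{align*}
The first line uses $(A^{\mathsf T}y)\times(A^{\mathsf T}z)=A^{-1}(y\times z)$. Clearly $\div w=0$, and $w$ and $h$ have zero spatial mean. We can write $w=(\mathsf w+\mathsf w_c)^\sharp$ and $h=(\mathsf h+\mathsf h_c)^\sharp$, where all four profiles have zero mean in $\xi$ and
\begin{equation}\label{prof}
\mathsf w=\cO(U'),\qquad\mathsf h=\cO(\Theta'),\qquad\mathsf w_c=\cO\Big(\frac{U'}{\mu\ell}\Big),\qquad\mathsf h_c=\cO\Big(\frac{\Theta'}{\mu\ell}\Big).
\end{equation}
The same bounds hold after applying $\tau\bar D$. For the correctors this uses that commuting $\bar D$ with $\nabla_x$ only produces a factor $\nabla\bar v=\cO(\tau^{-1})$.

Since $\eta=1$ on the support of the stresses, Lemma \ref{mikado} gives
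\[
\langle\mathsf w\otimes\mathsf w\rangle=\eta^2U'^2S=\eta^2U'^2\Id-\bar R,\qquad\langle\mathsf w\mathsf h\rangle=\eta^2U'^2S\zeta=-\bar F .
\]
Because $\div_\xi(W\otimes W)=0$, no term with a factor $\mu$ appears in the divergence of $(\mathsf w\otimes\mathsf w)^\sharp$ or of $(\mathsf w\mathsf h)^\sharp=(\mathsf w\otimes\mathsf w)^\sharp\zeta$. Therefore
\begin{equation}\label{osc}
\begin{aligned}
\div\big((\mathsf w\otimes\mathsf w)^\sharp+\bar R\big)&=\big(\div_x(\mathsf w\otimes\mathsf w-\langle\mathsf w\otimes\mathsf w\rangle)\big)^\sharp,\\
\div\big((\mathsf w\mathsf h)^\sharp+\bar F\big)&=\big(\div_x(\mathsf w\mathsf h-\langle\mathsf w\mathsf h\rangle)\big)^\sharp .
\end{aligned}
\end{equation}

\subsection{Estimates for the new stresses}
Set $(v_{q+1},\theta_{q+1},p_{q+1})=(\bar v+w,\bar\theta+h,\bar p)$, where $w$ and $h$ vanish outside the chosen intervals. This solves \eqref{relax} with
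\begin{align*}
R_{q+1}&=\cR\Big[\bar Dw+w\cdot\nabla\bar v-he_3+\div\big((\mathsf w\otimes\mathsf w)^\sharp+\bar R\big)\Big]+w\otimes w-(\mathsf w\otimes\mathsf w)^\sharp,\\
F_{q+1}&=\cR\Big[\bar Dh+w\cdot\nabla\bar\theta+\div\big((\mathsf w\mathsf h)^\sharp+\bar F\big)\Big]+wh-(\mathsf w\mathsf h)^\sharp,
\end{align*}
since both brackets have zero spatial mean.

If $G=\cO(M)$ and $\langle G\rangle=0$, then
\begin{equation}\label{RG}
\|\cR(G^\sharp)\|_0\lesssim M\mu^{\eps-1}.
\end{equation}
To see this, expand $G$ in a Fourier series in $\xi$. The coefficient of index $m\ne0$ is $\cO(M|m|^{-4})$. Apply Lemma \ref{phase} with $k=\mu m$ and a fixed $N\ge3/\eps$, for which $(\mu\ell)^{-N}\ell^{-\eps}\le\mu^{-1}$, and sum over $m$.

By \eqref{bar}, \eqref{prof} and \eqref{osc}, each bracket has the form $G^\sharp$ with $\langle G\rangle=0$. For the first one $G=\cO(U'/\tau+U'^2/\ell)$, where the buoyancy term is absorbed because $\Theta'\le U'$ and $\tau\le1$. For the second one $G=\cO(\Theta'/\tau+U'\Theta\lambda+U'\Theta'/\ell)$. By \eqref{prof}, the terms outside the brackets are at most $CU'^2/(\mu\ell)$ and $CU'\Theta'/(\mu\ell)$. Hence \eqref{RG} gives
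\begin{align}
\frac{\|R_{q+1}\|_0}{U'^2}+\frac{\|F_{q+1}\|_0}{U'\Theta'}
&\lesssim\mu^{\eps-1}\Big(\frac1{\tau U'}+\frac1\ell+\frac{\Theta\lambda}{\Theta'}\Big)
=\mu^{\eps-1}\lambda\big(\ell^{-2\eps}\Lambda^\alpha+\Lambda^s+\Lambda^\beta\big)\notag\\
&\lesssim\lambda^{7\eps}\Lambda^{\beta-1}\le\lambda^{-\eps}\delta'^2 .\label{final}
\end{align}
The last inequality follows from \eqref{eps}.

\subsection{Proof of Proposition \ref{iter}}
For large $\lambda_0$, \eqref{final} gives the two stress bounds in \eqref{ind} at level $q+1$. By \eqref{bar} and \eqref{prof},
\[
\frac{\|\nabla v_{q+1}\|_0}{U'\lambda'}+\frac{\|\nabla\theta_{q+1}\|_0}{\Theta'\lambda'}\lesssim\Lambda^{\beta-1}+\frac\mu{\lambda'},\qquad
\frac{\|v_{q+1}-v_q\|_0}U+\frac{\|\theta_{q+1}-\theta_q\|_0}\Theta\lesssim\Lambda^{-\alpha}.
\]
Both right sides tend to zero as $\lambda_0\to\infty$, uniformly in $q$. This gives the remaining bounds. Finally, the fields were changed only on intervals of length $\tau$ that meet $I_q$, and these lie in $I_{q+1}$. This proves Proposition \ref{iter}, and with it Proposition \ref{connect} and Theorem \ref{main}.\qed

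\end{document}
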